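\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\lp}{\ell_{\rm Pl}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{Physical Hilbert space and minimal radius of quantum black holes
in Loop Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Abelianized Hamiltonian constraint of spherically symmetric
vacuum loop quantum gravity exactly. For the operator of the improved
dynamics we evaluate the group average in closed form on both sides of the
horizon, and obtain the physical Hilbert space. Outside the horizon an
elliptic period ties the superselection sector of each vertex to the mass, so
one has to integrate over sectors: the sector used in the literature contains
no solutions on long spin networks. The average vanishes precisely when a
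vertex lies below a mass-dependent radius. The minimal radius, which so far
was imposed as an extra condition, thus follows from the constraint. We also
settle the spectral problem left open in the original Bohr quantization of
Gambini, Olmedo and Pullin. Its levels are not monotonic in the sector label,
they leave infinitely many forbidden gaps, and they impose no mass-dependent
minimal radius. That quantization is therefore not equivalent to the periodic
one, whose spectrum of masses and areas is instead reproduced by the improved
operator.
\end{abstract}
\maketitle

\section{Introduction}

Spherically symmetric spacetimes are among the simplest systems in which loop
quantum gravity has to deal with a local Hamiltonian constraint and with a
singularity. Their reduced quantizations \cite{tk,kuchar} leave only the mass
and do not affect the singularity. Building on the kinematics of Bojowald and
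Swiderski \cite{bs}, Gambini and Pullin \cite{gp} Abelianized the constraint
and integrated it using periodic functions of the point holonomies. Gambini,
Olmedo and Pullin \cite{gop} developed that quantization (prescription A) and
introduced a second one based on the Bohr compactification (prescription B).
They concluded that both remove the singularity and make the same
predictions.

An essential step was left open. At a vertex outside the horizon the
constraint has a discrete spectrum, which depends on a superselection label
$\epsilon$. It was expected in Ref.~\cite{gop} that varying $\epsilon$ would
fill the space between levels, and it was asked whether the dependence is
continuous and monotonic. Later work \cite{gop16,olmedo} still assumed
selfadjointness, reported numerical support for that expectation and proposed
to superpose sectors. It also asked whether there are normalizable solutions
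above the continuous spectrum. The current version of the model is the
improved dynamics of Ref.~\cite{gop20}, based on Ref.~\cite{chiou}. It fixes
$\epsilon=0$, adopts a physical basis with continuous mass, and obtains a
minimal radius by restricting the states so that a metric operator is
selfadjoint. Most recently, Eyheralde and Gambini \cite{eg} computed WKB
levels for another ordering in a gauge-fixed model, and pointed out that the
levels of different vertices should not be expected to match. As far as we
know, the group average of these constraints has only been written formally.

Here we evaluate it for the operator of Ref.~\cite{gop20}, with no
approximation. Theorem~\ref{thm1} gives the physical inner product, the
multiplicity of the physical states and the exact range of the mass on every
spin network. For the operator of Ref.~\cite{gop}, Theorem~\ref{thm2} answers
the questions above and shows that the expected covering of the spectrum
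fails.

We use several known ideas. The integral over sectors is that of Barbero,
Paw{\l}owski and Villase\~nor \cite{bpv}. The passage to a differential
equation follows Refs.~\cite{acs,gop20}. Solutions built from elliptic
integrals appear in Refs.~\cite{gp,gop}, and the underlying recurrence is of
Stieltjes--Carlitz type \cite{carlitz,valent}. Appendix B of Ref.~\cite{gop}
contains a quantization rule for the selfadjoint extensions of prescription A
and suggests an analogy with $\epsilon$. Our Eq.~\eqref{rule} is the exact
counterpart of that rule.

Sections~\ref{sec:class} and \ref{sec:kin} fix the classical and kinematical
setting. The two constraint operators are studied in Sec.~\ref{sec:ham}, and
the diffeomorphisms in Sec.~\ref{sec:diff}. We conclude in
Sec.~\ref{sec:concl}. Two appendices contain the longer proofs.

\section{Classical system}\label{sec:class}

We use the conventions of Ref.~\cite{gop20}, with unit Immirzi parameter. The
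canonical pairs are $(K_x,E^x)$ and $(K_\varphi,E^\varphi)$, together with
the mass $M>0$ and its momentum. The spheres of symmetry have radius
$r=\sqrt{E^x}$. After Abelianization, one has the radial diffeomorphism
constraint and
\begin{equation}\label{class}
H(N)=\frac1G\int dx\,N\sqrt{E^x}\,E^\varphi\left[K_\varphi^2
-\frac{[(E^x)']^2}{4(E^\varphi)^2}+1-\frac{2GM}{\sqrt{E^x}}\right],
\qquad \{H(N),H(\tilde N)\}=0 .
\end{equation}

\section{Quantization: kinematical structure}\label{sec:kin}

A spin network has $V$ ordered vertices. As usual, we take edge colors
$1\le k_1<\dots<k_{V+1}$. The vertex $v_j$ has radius $r_j=\lp\sqrt{k_j}$,
and we write $\Delta k_j=k_{j+1}-k_j$. It also carries a real label $\nu_j$,
on which $\hat E^\varphi$ acts as $\lp^2\rho_j\nu_j$ and which the holonomy
$e^{i\rho_jK_\varphi}$ shifts by one unit. The length $\rho_j>0$ may be any
function of $k_j$. The cases of interest are a constant $\rho$ and the
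improved choice $\rho_j^2=\Delta/(4\pi r_j^2)$, with $\Delta$ the area gap.
The mass is represented on $L^2(\mathbb R^+,dM)$.

The constraint shifts $\nu_j$ by two units, so it preserves the sectors
\begin{equation}
{\cal H}_\epsilon=\ell^2(\epsilon+2\mathbb Z),\qquad \epsilon\in[0,2),
\end{equation}
where the point $\nu=0$ is omitted for $\epsilon=0$. One can keep a single
sector, take the direct sum of all of them (the Bohr space), or integrate
them \cite{bpv}:
\begin{equation}\label{dint}
\int_{[0,2)}^\oplus{\cal H}_\epsilon\,d\epsilon=L^2(\mathbb R,d\nu).
\end{equation}
We will see that the first two choices cannot give a continuous mass, and we
adopt the third for the group averaging.

The mass enters the constraint at $v_j$ only through
\begin{equation}\label{omega}
\omega_j=4\rho_j^2\left(\frac{2GM}{r_j}-1\right).
\end{equation}
We call the vertex exterior if $\omega_j<0$ and interior if $0<\omega_j<4$.
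The remaining region, $\omega_j>4$, lies closest to the classical
singularity.

\section{Representation of the Hamiltonian constraint}\label{sec:ham}

\subsection{The improved prescription}

\subsubsection{Hamiltonian constraint}

In Eqs.~(3.9)--(3.11) of Ref.~\cite{gop20} the term $E^\varphi K_\varphi^2$
is ordered as
$\rho^{-2}\sin(\rho K_\varphi)E^\varphi\sin(\rho K_\varphi)$, and
$1/E^\varphi$ acts by multiplication. Up to a positive factor that depends
only on $k_j$, the constraint at a vertex is then
\begin{equation}\label{C}
(\hat C\psi)(\nu)=(2-\omega)\nu\,\psi(\nu)-(\nu+1)\psi(\nu+2)
-(\nu-1)\psi(\nu-2)-\frac{\kappa^2}{\nu}\,\psi(\nu),
\end{equation}
with $\omega=\omega_j$ and $\kappa=\Delta k_j$. Our analysis holds for any
$\kappa>0$.

By Carleman's criterion \cite{teschl}, a Jacobi matrix is essentially
selfadjoint on finite sequences if the reciprocals of its off-diagonal
entries have a divergent sum at each infinite end. This is the case here in
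every sector. The closure of $\hat C$ is therefore defined on all
$\psi\in\ell^2$ with $\hat C\psi\in\ell^2$. At fixed $M$ and $\vec k$ the
operators $\hat C_j$ act on different tensor factors, so they commute
strongly.

Within a sector, let
\begin{equation}
\hat\psi(\theta)=\sum_\nu\psi(\nu)e^{i\nu\theta},\qquad
f(\theta)=\sum_\nu\frac{\psi(\nu)}{\nu}e^{i\nu\theta}.
\end{equation}
Then $\hat\psi=-if'$ and $\|\psi\|^2=\pi^{-1}\int_0^\pi|f'|^2d\theta$. The
equation $(\hat C-z)\psi=h$ is equivalent to
\begin{equation}\label{ode}
-wf''-\left(\tfrac12w'-iz\right)f'-\kappa^2f=\hat h,\qquad
f(\theta+\pi)=e^{i\pi\epsilon}f(\theta),\qquad w=4\sin^2\theta-\omega .
\end{equation}
For $\epsilon=0$ we only need the case $z=0$, $h=0$. There the equivalence
holds after adding to $f$ the constant $[\psi(-2)-\psi(2)]/\kappa^2$, which
affects only the zeroth Fourier component of Eq.~\eqref{ode}.

For $z=0$, the variable $ds=d\theta/\sqrt{|w|}$ turns the left-hand side of
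Eq.~\eqref{ode} into $-\mathrm{sgn}(w)f_{ss}-\kappa^2f$. This is what makes
the problem solvable.

\subsubsection{Physical Hilbert space}

We define the group average by
\begin{equation}\label{avg}
\langle\Psi|\Psi'\rangle_{\rm phys}=\lim_{\tau\to0^+}
\Big\langle\Psi\Big|\prod_j\delta_\tau(\hat C_j)\Big|\Psi'\Big\rangle,\qquad
\delta_\tau(\hat C)=\int\frac{dt}{2\pi}\,e^{it\hat C-\tau|t|}
=\frac1\pi\frac{\tau}{\hat C^2+\tau^2}.
\end{equation}
The test states are finite sums of products
$\chi(M)|\vec k\rangle\otimes_jh_j$. Each $h_j$ is continuous with compact
support in $\mathbb R\setminus2\mathbb Z$. The function $\chi$ is continuous
with compact support away from the masses at which some $\omega_j$ equals $0$
or $4$, or some exterior vertex has $\kappa L\in\pi\mathbb Z$, with $L$ given
in Eq.~\eqref{L}. These masses form a closed countable set, so the test
states are dense.

\begin{theorem}\label{thm1}
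The limit \eqref{avg} exists. Each vertex contributes the factor
\begin{equation}\label{factor}
\lim_{\tau\to0^+}\langle h|\delta_\tau(\hat C)|h\rangle=\frac1{2\pi^2}\times
\begin{cases}
|a_+|^2+|a_-|^2,&\omega<0,\\[2pt]
\int_0^2d\epsilon\,\big(|a_1|^2+|a_2|^2\big),&0<\omega<4,\\[2pt]
0,&\omega>4,
\end{cases}
\end{equation}
where the linear functionals $a_\pm$ and $a_{1,2}$ of $h$ are given in
Eqs.~\eqref{apm} and \eqref{a12}. After removing null vectors and completing,
one obtains
\begin{equation}\label{Hphys}
{\cal H}_{\rm phys}=\bigoplus_{\vec k}\int^\oplus_{(0,M_{\vec k})}dM\,
\bigotimes_{j=1}^V\mathfrak h_j(M),\qquad
M_{\vec k}=\min_j\frac{r_j}{2G}\left(1+\frac1{\rho_j^2}\right),
\end{equation}
with $\mathfrak h_j=\mathbb C^2$ at exterior vertices and
$\mathfrak h_j=L^2([0,2),d\epsilon)\otimes\mathbb C^2$ at interior ones.
\end{theorem}

We treat the three ranges of $\omega$ in turn, and then assemble the result.

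\subsubsection{The exterior of the black hole: $\omega<0$}

Here $w>0$. Let $s(\theta)=\int_0^\theta d\theta'/\sqrt w$. Then
$s(\theta+\pi)=s(\theta)+L$, with
\begin{equation}\label{L}
L(\omega)=\frac{2}{\sqrt{4-\omega}}\,{\rm K}\!\left(\frac4{4-\omega}\right),
\qquad {\rm K}(m)=\int_0^{\pi/2}\frac{dt}{\sqrt{1-m\sin^2t}} .
\end{equation}
Suppose that $\hat C\psi=0$ and that $\psi$ grows at most polynomially. Then
$f$ is a distributional solution of a nonsingular differential equation. It
is therefore smooth, and it is a combination of $e^{\pm i\kappa s}$. By the
boundary condition in Eq.~\eqref{ode}, a nonzero solution exists if and only
if
\begin{equation}\label{rule}
\kappa L(\omega)\equiv\pm\pi\epsilon\pmod{2\pi}.
\end{equation}
For $\kappa L\notin\pi\mathbb Z$ this selects two distinct sectors
$\epsilon_\pm\in(0,2)$. Each contains a single solution, which is
normalizable:
\begin{equation}
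\hat\psi_\pm=w^{-1/2}e^{\pm i\kappa s},\qquad
f_\pm=\pm\kappa^{-1}e^{\pm i\kappa s}.
\end{equation}

To compute the average, note that $\hat C$ is the elliptic operator
$-i(w\partial_\theta+w'/2)$ on a circle plus the bounded term
$-\kappa^2/\nu$. It thus has compact resolvent. Identifying the sectors
through $\nu=\epsilon+2m$, it depends analytically on $\epsilon\in(0,2)$,
with bounded derivative $\partial_\epsilon\hat C=w+\kappa^2/\nu^2$. Near
$\epsilon_\pm$ there is then one simple eigenvalue $\lambda(\epsilon)$ close
to zero \cite{kato}, and
\begin{equation}
\lambda'(\epsilon_\pm)
=\frac{\langle\psi_\pm|w|\psi_\pm\rangle+\kappa^2\|\psi_\pm/\nu\|^2}
{\|\psi_\pm\|^2}=\frac{2}{\|\psi_\pm\|^2}.
\end{equation}
The test function meets only a compact set of sectors in $(0,2)$. On that set
the rest of the spectrum stays away from zero and contributes $O(\tau)$. The
integral over $\epsilon$ therefore tends to
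$\frac12\sum_\pm|\langle\psi_\pm|h_{\epsilon_\pm}\rangle|^2$, where
$h_\epsilon$ is the restriction of $h$ to a sector. This is the first line of
Eq.~\eqref{factor}, with
\begin{equation}\label{apm}
a_\pm=\int_0^Lds\,e^{\mp i\kappa s}\,\hat h_{\epsilon_\pm}.
\end{equation}
The two functionals are nonzero and involve different sectors, so they are
independent.

\subsubsection{The interior of the black hole: $0<\omega<4$}

Now $w$ vanishes at $\pm\theta_0$ modulo $\pi$, where $4\sin^2\theta_0=\omega$
and $0<\theta_0<\pi/2$. We split a period into two arcs that start at
$\theta_0$. On $(\theta_0,\pi-\theta_0)$ we use
$s=\int_{\theta_0}^\theta d\theta'/\sqrt w$, and on $(-\theta_0,\theta_0)$ we
use $\sigma=\int_\theta^{\theta_0}d\theta'/\sqrt{-w}$. The arcs have lengths
$L_+={\rm K}(1-\omega/4)$ and $L_-={\rm K}(\omega/4)$, respectively. Define
\begin{align}
D&=\cos\kappa L_+-e^{i\pi\epsilon}\cosh\kappa L_-,\label{D}\\
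I&=\int_0^{L_+}ds\,\sin[\kappa(L_+-s)]\,\hat h_\epsilon
+e^{i\pi\epsilon}\int_0^{L_-}d\sigma\,\sinh[\kappa(L_--\sigma)]\,\hat h_\epsilon .
\end{align}
The bound $|D|\ge\cosh\kappa L_--1>0$ holds in every sector.
Appendix~\ref{appA} uses it to prove the second line of Eq.~\eqref{factor},
with
\begin{equation}\label{a12}
\begin{split}
a_1&=\frac ID\sin\kappa L_+
+\int_0^{L_+}ds\,\cos[\kappa(L_+-s)]\,\hat h_\epsilon,\\
a_2&=\frac ID\sinh\kappa L_-
+\int_0^{L_-}d\sigma\,\cosh[\kappa(L_--\sigma)]\,\hat h_\epsilon .
\end{split}
\end{equation}
It also shows that, for each $\epsilon$, these are two independent solutions
of the constraint.

\subsubsection{Singularity resolution: $\omega>4$}

In this range $w<0$ everywhere. As in the exterior, a solution of polynomial
growth gives a smooth $f$, but now $f$ is a combination of the real
exponentials $\exp(\pm\kappa\int d\theta/\sqrt{-w})$. Over a period they are
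multiplied by factors whose modulus is not one, so the boundary condition
forces $f=0$. \emph{There is no solution in any sector.} The resolvent is
again compact, so the average is $O(\tau)$. This is the third line of
Eq.~\eqref{factor}.

We can now complete the proof of Theorem~\ref{thm1}. The three arguments hold
locally uniformly in $\omega$ away from the excluded values, since the
operators and the solutions used depend continuously on it. The limit
therefore commutes with the integral over $M$, and polarization gives the
inner product of different states. The condition that $\omega_j<4$ for all
$j$ is $M<M_{\vec k}$. Hence the functionals $a$ map the test states
isometrically, up to a constant, into the space \eqref{Hphys}. The image is
invariant under multiplication by continuous functions of $M$ and of the
interior labels $\epsilon_j$. By the independence of the functionals, its
values span $(\mathbb C^2)^{\otimes V}$ at almost every value of these
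variables. It is therefore dense. \hfill$\square$

For the improved choice of $\rho_j$, every physical state thus satisfies
\begin{equation}\label{bound}
2GM<r_j+\frac{4\pi}{\Delta}r_j^3,\qquad\text{that is,}\qquad
\frac{2GM}{r_j^3}<\frac{4\pi}{\Delta}+\frac1{r_j^2},
\end{equation}
at every vertex, and all masses allowed by these inequalities occur. The
Dirac observable $2G\hat M/\hat r_j^3$, which is the classical tidal
curvature, is bounded independently of the mass. Equation~\eqref{bound} is
the condition imposed in Eq.~(4.9) of Ref.~\cite{gop20}. Here it is obtained
without choosing a slicing or restricting a domain, and it holds for
arbitrary superpositions of masses and spin networks.

\subsubsection{Observables and superselection sectors}

The mass and the areas $4\pi\lp^2k_j$ act by multiplication in
Eq.~\eqref{Hphys}. The exterior functions $e^{i\kappa s}$ are those of
prescription A, up to the normalization of $\kappa$. The range
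$M<M_{\vec k}$ is the one that the reality condition on the metric selects in
that prescription \cite{gop}. The joint spectra of mass and areas therefore
agree, while Theorem~\ref{thm1} also determines the multiplicities.

The reflection $\nu_j\to-\nu_j$ anticommutes with $\hat C_j$ and exchanges
the two exterior solutions. If this change of orientation is regarded as
gauge, one state per exterior vertex remains. The operator
$\cos\pi\hat\nu_j$ commutes with the constraints and with the reflection. At
an interior vertex it is an independent Dirac observable. At an exterior
vertex, Eq.~\eqref{rule} makes it a function of the mass and the areas:
\begin{equation}
\cos\pi\hat\nu_j=\cos\!\big[\Delta k_j\,L(\omega_j(\hat M))\big].
\end{equation}

Since $L$ is strictly monotonic, a fixed sector admits only countably many
masses for which a given vertex is exterior. These have measure zero in
$L^2(dM)$. A Bohr state meets only countably many sectors, so it does no
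better. For the sector used in Ref.~\cite{gop20} more is true.

\begin{corollary}
Take the improved $\rho_j$, the equally spaced radii $r_j=(j+j_0)\lp$ of
Ref.~\cite{gop20}, and $\epsilon_j=0$ at all vertices. For each $j_0$, if $V$
is large enough, the constraints have no nonzero solution of polynomial
growth for any mass.
\end{corollary}

\begin{proof}
The first vertex requires $\omega_1\le4$, which bounds $M$. With $n=j+j_0$ we
have $\kappa=2n+1$, and $\omega$ is a negative constant times
$n^{-2}[1-2GM/(n\lp)]$. The logarithmic expansion of ${\rm K}$ gives
$L=-\frac12A(\omega)\ln|\omega|+B(\omega)$, with $A$ and $B$ analytic at zero
and $A(0)=1$. The phase $\phi(n)=\kappa L$ therefore obeys
$\phi''(n)=2/n+O(n^{-2})$, uniformly for bounded $M$. For large $n$ its second
difference lies strictly between $0$ and $2\pi$. Three consecutive phases
then cannot all belong to $2\pi\mathbb Z$, as Eq.~\eqref{rule} would require.
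\end{proof}

The basis with continuous mass adopted in Ref.~\cite{gop20} is thus justified
by the integral \eqref{dint}, up to the multiplicities in Eq.~\eqref{Hphys},
and not by the sector $\epsilon=0$.

\subsection{Prescription B}

\subsubsection{Hamiltonian constraint}

The operator of Ref.~\cite{gop} has a different ordering, a constant $\rho$,
and Thiemann's regularization of the inverse triad. We work on the invariant
domain $\mu_j>0$ selected there and set $\nu=\mu_j/(2\rho)$. The sectors are
now the semilattices $\nu_m=\epsilon+2m$, with $m\ge0$ and
$\epsilon\in(0,2]$. In terms of $u_m=\nu_m^{1/4}\psi(\nu_m)$, the
coefficients $f_0$ and $f_\pm$ of that reference define, up to a factor
$2\rho$, the quadratic form
\begin{equation}\label{Q}
Q_\epsilon[u]=(\epsilon-1)_+^{1/2}|u_0|^2+\sum_{m\ge0}\Big\{
(\nu_m+1)^{1/2}|u_{m+1}-u_m|^2-\big[\omega\nu_m^{1/2}+gW(\nu_m)\big]|u_m|^2\Big\}.
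\end{equation}
Here $(\cdot)_+$ is the positive part, and
$W(\nu)=4\nu^{-1/2}(|\nu+\frac12|^{1/2}-|\nu-\frac12|^{1/2})^2$, that is,
\begin{equation}\label{W}
W(\nu)=\frac{16\nu^{3/2}}{1+\sqrt{1-4\nu^2}}\quad(\nu\le\tfrac12),\qquad
W(\nu)=\frac{2\nu^{-1/2}}{\nu+\sqrt{\nu^2-1/4}}\quad(\nu\ge\tfrac12).
\end{equation}
The coupling is $g=\Delta k_j^2$ in the difference equation of
Ref.~\cite{gop}, and $g=\Delta k_j^2/4$ in its operator expression. We allow
any $g>1/4$. This covers all $\Delta k_j$ in the first normalization, and
$\Delta k_j\ge2$ in the second.

Carleman's criterion again gives essential selfadjointness. With respect to
the norm $\sum_m\nu_m^{1/2}|u_m|^2$, the form $Q_\epsilon$ is that of
$\hat A_\epsilon-\omega$, where $\hat A_\epsilon$ is a bounded Jacobi matrix.
Its diagonal entries tend to $2$ and its off-diagonal ones to $-1$, so its
essential spectrum is $[0,4]$. For $\omega<0$ the constraint is bounded below
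by $|\omega|\nu$ minus a constant, and so it has compact resolvent. Zero then
belongs to its spectrum exactly when $\omega$ is an eigenvalue of
$\hat A_\epsilon$.

\begin{theorem}\label{thm2}
Let $g>1/4$.
\begin{itemize}
\item[i)] The negative eigenvalues of $\hat A_\epsilon$ are simple and form
an infinite sequence $\Omega_0(\epsilon)<\Omega_1(\epsilon)<\cdots$ tending
to zero. Each is continuous in $\epsilon$ and has a strict local minimum at
$\epsilon=1/2$, so none is monotonic.
\item[ii)] For every $n$,
$\sup_\epsilon\Omega_n(\epsilon)<\inf_\epsilon\Omega_{n+1}(\epsilon)$. Hence
there are infinitely many open intervals of $\omega<0$, accumulating at the
horizon, in which the constraint has no solution in any sector.
\item[iii)] Every $\omega>4$ is an eigenvalue of $\hat A_\epsilon$ for some
$\epsilon$.
\end{itemize}
\end{theorem}

The proof is given in Appendix~\ref{appB}.

\subsubsection{The exterior of the black hole}

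The gaps may be narrow, but a finely spaced network cannot avoid them.

\begin{corollary}
Fix $\rho$ and a constant spacing $\Delta k_j=d$ with $g>1/4$. There is an
$M_0$ such that, for $M>M_0$, prescription B has no solution, in any choice
of sectors, on a network whose vertices extend from $r\le2GM$ to $r\ge4GM$.
\end{corollary}

\begin{proof}
Choose a gap $J\subset(-2\rho^2,0)$ and let $k_H=(2GM/\lp)^2$. As $k$ goes
from $k_H$ to $4k_H$, the function $\omega=-4\rho^2(1-\sqrt{k_H/k})$
decreases from $0$ to $-2\rho^2$, with $|d\omega/dk|\le2\rho^2/k_H$. The
preimage of $J$ has length at least $|J|k_H/(2\rho^2)$. For large $M$ this
exceeds $d$, so some vertex has $\omega_j\in J$.
\end{proof}

In prescription A, every mass is allowed at every exterior vertex. The two
quantizations of Ref.~\cite{gop} therefore have different joint spectra of
mass and areas.

\subsubsection{Singularity resolution}

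Part iii) answers the question of Refs.~\cite{gop16,olmedo} about solutions
above the continuous spectrum. They exist, and they occur at every radius
below the would-be bounce. In particular, the constraint at a vertex with
$k_j=1$ has a normalizable solution for arbitrarily large $M$. Prescription B
excludes $k_j=0$ by construction, but when all sectors are admitted its
constraint gives no analog of the bound \eqref{bound}.

\section{Diffeomorphism invariant states}\label{sec:diff}

Both constraints preserve the graph and are independent of the positions of
its vertices. The standard average over orientation-preserving radial
diffeomorphisms \cite{almmt,gop} identifies graphs with the same number of
vertices and keeps their order. It does not act on $M$, $\vec k$ or the
spaces $\mathfrak h_j$. The space of solutions of all the constraints in the
improved prescription is therefore Eq.~\eqref{Hphys} summed over $V$. The
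number of vertices and the ordered list of areas are the quantum Dirac
observables found in Refs.~\cite{gp,gop}.

\section{Conclusions}\label{sec:concl}

For the improved ordering, the Dirac quantization of the model can be
completed exactly. The physical inner product is given by
Eq.~\eqref{factor}, and the mass-dependent minimal radius is a consequence of
the constraint. A continuous mass is incompatible with a fixed superselection
sector, because at each exterior vertex the sector is determined by the mass
and the colors.

The choice of constraint operator matters for these conclusions. The original
prescription B excludes macroscopic black holes on uniformly colored
networks, and it admits vertices of Planckian radius for any mass. The
agreement between the periodic and the quasiperiodic spectra, proposed in
Ref.~\cite{gop}, fails for that operator and holds for the improved one once
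its sectors are integrated.

Our results concern the vacuum theory on finite graphs with positive,
increasing colors, and graph-preserving constraints. Lebesgue measure on the
sectors is part of the definition of the quantization. We have not addressed
the coupling to matter or the covariance of the polymerized theory
\cite{bbr}.

\appendix

\section{Group averaging in the interior}\label{appA}

Fix $0<\omega<4$ and $\epsilon\in(0,2)$, and write $h$ for $h_\epsilon$. Then
$\hat h$ is a finite sum of exponentials. We construct
$(\hat C-i\tau)^{-1}h$ for small $\tau>0$.

The zeros of $w$ are regular singular points of Eq.~\eqref{ode}. For
$z=i\tau$ their exponents are $0$ and $\alpha=\frac12-\tau/w'$. For small
$\tau$, $\alpha$ is not an integer. The Frobenius method \cite{cl} then gives,
for each number $c$, a unique solution that is analytic at $\theta_0$ and has
$f(\theta_0)=c$. We continue it to the interval $(-\theta_0,\pi-\theta_0)$.
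At both endpoints $w'<0$, and at distance $\xi$ from either of them
\begin{equation}\label{frob}
f=f_{\rm an}(\xi)+\beta\,\xi^{\alpha}\,[1+O(\xi)],\qquad
\alpha=\tfrac12+\frac{\tau}{|w'|},
\end{equation}
with $f_{\rm an}$ analytic. The coefficients are linear in $(c,h)$ and
continuous in $(\tau,\epsilon,\omega)$, including at $\tau=0$. So are the
finite limits of $f$ at the endpoints.

We fix $c$ by requiring $f(\pi-\theta_0)=e^{i\pi\epsilon}f(-\theta_0)$. At
$\tau=0$, analyticity at $\theta_0$ means that $f_s=f_\sigma=0$ there. On the
two arcs we therefore have
\begin{equation}\label{arcs}
f=c\cos\kappa s-\frac1\kappa\int_0^sds'\sin[\kappa(s-s')]\,\hat h,\qquad
f=c\cosh\kappa\sigma+\frac1\kappa\int_0^\sigma d\sigma'
\sinh[\kappa(\sigma-\sigma')]\,\hat h .
\end{equation}
The matching condition becomes $\kappa cD=I$. Since $D\ne0$, it has a unique
solution for all small $\tau\ge0$, which is continuous in the parameters.

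Extend $f$ quasiperiodically. It is continuous, and $wf'$ is continuous and
vanishes at the endpoints. No delta function arises there, so
Eq.~\eqref{ode} holds in the sense of distributions. For $\tau>0$ we have
$\alpha>1/2$, and hence $f'$ is square integrable. The sequence $\psi$ with
$\hat\psi=-if'$ then lies in $\ell^2$ and solves $(\hat C-i\tau)\psi=h$. By
essential selfadjointness it equals $(\hat C-i\tau)^{-1}h$, and
\begin{equation}
\langle h|\delta_\tau(\hat C)|h\rangle=\frac\tau\pi\|\psi\|^2
=\frac\tau{\pi^2}\int_{-\theta_0}^{\pi-\theta_0}|f'|^2d\theta .
\end{equation}
As $\tau\to0$ only the leading singular term of Eq.~\eqref{frob} survives.
For small fixed $\xi_0$, each endpoint gives
\begin{equation}
\tau\alpha^2|\beta|^2\int_0^{\xi_0}\xi^{-1+2\tau/|w'|}d\xi\;\longrightarrow\;
\tfrac18|w'||\beta|^2=\tfrac12\lim_{\xi\to0}|w||f'|^2,
\end{equation}
where the last two expressions are evaluated at $\tau=0$. The limit is thus
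$(|f_s(L_+)|^2+|f_\sigma(L_-)|^2)/(2\pi^2)$. By Eq.~\eqref{arcs},
$f_s(L_+)=-a_1$ and $f_\sigma(L_-)=a_2$. The convergence is uniform on
compact sets of $(\epsilon,\omega)$, so we may integrate over $\epsilon$.
This proves the second line of Eq.~\eqref{factor}.

If $h=\hat C\psi$ with $\psi$ finitely supported, uniqueness shows that $f$
is the finite sum associated with $\psi$. It is analytic at the endpoints, so
$a_1=a_2=0$. Both functionals therefore solve the constraint.

Finally, a combination $\gamma_1a_1+\gamma_2a_2$ is the integral of $\hat h$
against an integrable kernel. If it vanishes for all $h$, that kernel has no
Fourier coefficients and is zero. On the first arc, the coefficient of
$\cos[\kappa(L_+-s)]$ gives $\gamma_1=0$. On the second, that of
$\cosh[\kappa(L_--\sigma)]$ gives $\gamma_2=0$. The functionals are thus
independent.

\section{Spectral decomposition in prescription B}\label{appB}

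Let $b=-\omega>0$ and $q(x)=b\sqrt x-gW(x)$. For any $x\ge0$, put
$x_m=x+2m$ and
\begin{equation}
N_x[u]=\sum_{m\ge0}\Big\{(x_m+1)^{1/2}|u_{m+1}-u_m|^2+q(x_m)|u_m|^2\Big\},
\qquad Q_x[u]=N_x[u]+(x-1)_+^{1/2}|u_0|^2 .
\end{equation}
This extends Eq.~\eqref{Q}. We regard all these forms as defined on the fixed
space with norm $\sum_m(1+m)^{1/2}|u_m|^2$. They are bounded, norm continuous
in $(x,b)$, and compact perturbations of coercive forms. Each has a finite
number of negative directions, denoted by $\ind$. A null vector solves a
three-term recurrence and is determined by $u_0$. It is therefore unique up
to scale and has $u_0\ne0$. We will use three further facts.
\begin{itemize}
\item[(a)] For $x\ge1/2$ both $N_x$ and $Q_x$ increase strictly with $x$,
because $W$ decreases there.
\item[(b)] The restriction of $Q_x$ to $u_0=0$ is $Q_{x+2}$. If $Q_x$ has a
null vector, that subspace is complementary to it, and so
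$\ind Q_x=\ind Q_{x+2}$.
\item[(c)] On $(0,1/2)$ one has $W\ge8x^{3/2}$ and $xW'\ge\frac32W$.
\end{itemize}

\subsection{The levels}

For $b>8g$ the form $Q_\epsilon$ is positive, since $W\le8\sqrt x$. For
$b=0$, take $u_m=x_m^{1/4}\chi(\ln x_m-T)$, with $\chi$ real, smooth and
compactly supported. As $T\to\infty$ the sums converge to integrals, and
\begin{equation}
Q_\epsilon[u]\to\frac12\int\Big[4\chi'^2-\big(g-\tfrac14\big)\chi^2\Big].
\end{equation}
This is negative for a sufficiently wide $\chi$. Widely separated values of
$T$ give arbitrarily many negative directions, so
$\ind Q_\epsilon\to\infty$ as $b\to0$. Moreover, $Q_\epsilon$ is
nondecreasing in $b$, and strictly increasing on its null vectors. For each
$n$ and each $\epsilon\in[0,2]$ there is thus exactly one value
$b=-\Omega_n(\epsilon)$ at which $Q_\epsilon$ has a null vector and index
$n$. By uniqueness and norm continuity, $\Omega_n$ is continuous on the
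closed interval $[0,2]$. It tends to zero as $n\to\infty$, since the index is
finite for every $b>0$.

By (a), $\Omega_n$ increases strictly on $[1/2,2]$. On $(0,1/2)$, first-order
perturbation theory gives
$\Omega_n'=\partial_\epsilon Q_\epsilon[u]/\sum_mx_m^{1/2}|u_m|^2$, with $u$
the normalized null vector. As $\epsilon\uparrow1/2$, the term
$-gW'(\epsilon)|u_0|^2$ tends to $-\infty$ by Eq.~\eqref{W}, and all the
others stay bounded. This proves part i) of Theorem~\ref{thm2}.

For part iii), note that the supremum of the spectrum of $\hat A_\epsilon$ is
continuous on $(0,2]$. It is at least the first diagonal entry,
$[\sqrt{1+\epsilon}-gW(\epsilon)]/\sqrt\epsilon$, which diverges as
$\epsilon\to0$. At $\epsilon=2$ it is at most $4$, by
$|u_{m+1}-u_m|^2\le2|u_{m+1}|^2+2|u_m|^2$ and
$\sqrt{x+1}+\sqrt{x-1}\le2\sqrt x$. It therefore takes every value above $4$.
Such a value lies outside the essential spectrum, so it is an eigenvalue.

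\subsection{The gaps}

The sets $\Omega_n([0,2])$ are compact intervals, and the following lemma
says that they are disjoint. Since $\Omega_n<\Omega_{n+1}$ pointwise, this
proves part ii).

\begin{lemma}
Let $g,b>0$ and $0\le\epsilon'<\epsilon\le2$. If $Q_{\epsilon'}$ and
$Q_\epsilon$ both have null vectors, their indices $n'$ and $n$ are equal.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to small $\epsilon$.} By (a) and (b),
$n=\ind Q_{\epsilon+2}\le\ind Q_{\epsilon'+2}=n'$. The reverse inequality
follows whenever $Q_\epsilon\le Q_{\epsilon'+2}$. This holds by (a) if
$\epsilon\ge1/2$. Comparing coefficients, it also holds if $\epsilon<1/2$ and
$q(\epsilon)\le1+q(2)$. We may therefore assume that $\epsilon<1/2$ and
\begin{equation}
1+gW(\epsilon)+b(\sqrt2-\sqrt\epsilon)<gW(2)<0.36\,g .
\end{equation}
Let $p=-q$. Together with (c), this gives
\begin{equation}\label{small}
\epsilon<0.13,\qquad b<0.35\,g,\qquad
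-0.03\,g<p(t)<0.36\,g\quad\text{for }0\le t\le\epsilon .
\end{equation}
The lower bound uses
$b\sqrt t-8gt^{3/2}\le\frac23b\sqrt{b/(24g)}$. Note that $p(0)=0$ and that
$p(t)/\sqrt t$ is increasing on $(0,1/2)$.

\emph{Step 2: the Green function.} Let $\Gamma(x)=v_0$, where $v$ solves
$N_xv=\delta_0$. We call $x>1/2$ a pole if $N_x$ has a null vector. By (a),
$\ind N_x$ is nonincreasing and right continuous, and it drops by one at each
pole. The inequality $N_x\ge q(x)|u_0|^2\oplus N_{x+2}$ shows that the number
of nonpositive directions drops by at most one between $x$ and $x+2$. Distinct
poles are therefore at least $2$ apart.

Suppose that $Q_t$ has a null vector $u$, with $0\le t\le\epsilon$. The first
row of the equation is $\sqrt{1+t}\,(u_1-u_0)=-p(t)u_0$. The other rows say
that $N_{t+2}$ maps $(u_1,u_2,\dots)$ to $p(t)u_0\delta_0$. If $p(t)=0$, then
$t+2$ is a pole. If $p(t)\ne0$, then $t+2$ is not a pole, because pairing
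with a null vector of $N_{t+2}$ would give $p(t)u_0=0$. In that case
eliminating $u_1$ gives
\begin{equation}\label{sec}
\frac1{p(t)}=\frac1{\sqrt{1+t}}+\Gamma(t+2).
\end{equation}
In both cases
\begin{equation}\label{index}
\ind Q_t=\begin{cases}\ind N_{t+2},&p(t)\ge0,\\
\ind N_{t+2}-1,&p(t)<0.\end{cases}
\end{equation}
For $p=0$ this holds because $Q_t$ is the direct sum of $N_{t+2}$ and a
positive form in $u_1-u_0$. For $p\ne0$, the subspace $u_0=u_1$ is
complementary to the null vector, and on it $Q_t=N_{t+2}-p|u_1|^2$. Turn on
this rank-one term with a strength $\eta\in[0,1]$. The form degenerates where
$1-\eta p\Gamma=0$, and $1-p\Gamma=p/\sqrt{1+t}$ by Eq.~\eqref{sec}. There is
no crossing if $p>0$. If $p<0$ there is exactly one, and it removes a
negative direction.

Assume now that $n'>n$. There is at most one pole $t_*+2$ with
$t_*\in[0,\epsilon]$. Equation~\eqref{index} and the sign pattern of $p$
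leave two possibilities:
\begin{itemize}
\item[(I)] $p(\epsilon)<0$, and there is a pole with
$\epsilon'\le t_*<\epsilon$;
\item[(II)] $p>0$ on $[\epsilon',\epsilon]$, and there is a pole with
$\epsilon'<t_*<\epsilon$.
\end{itemize}
Indeed, if $p(\epsilon)<0$, then either $\epsilon'=0$, which gives a pole, or
$p(\epsilon')<0$ and the index of $N$ must drop in between. If
$p(\epsilon)\ge0$, we need both a drop and $p(\epsilon')\ge0$. Since there is
only one pole, $p(\epsilon')$ is then nonzero.

\emph{Step 3: the regular part of $\Gamma$.} Continue $N_x$ analytically to
the open first quadrant of $x$, using the second formula in Eq.~\eqref{W}.
There the square roots have positive imaginary part, and
$-3\pi/4<\arg W<0$. The form is Fredholm of index zero and its imaginary part
is positive, so it is invertible. Taking the imaginary part of
$N_x[v]=\bar\Gamma$ gives
\begin{equation}
-{\rm Im}\,\Gamma(x)\ge g\,|{\rm Im}\,W(x)|\,|\Gamma(x)|^2 .
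\end{equation}
Thus $-\Gamma$ maps the upper half plane of $\zeta=x^2$ into itself. Since
${\rm Im}\,W(1+i)=-0.555\ldots$, we also have $|\Gamma|<2/g$ at $\zeta=2i$.

Herglotz's representation theorem \cite{teschl} now gives
\begin{equation}
\Gamma=c_0-c_1\zeta+\int\left[\frac1{\zeta-y}+\frac y{y^2+4}\right]d\mu(y),
\qquad c_0\in\mathbb R,\quad c_1\ge0,\quad\mu\ge0 .
\end{equation}
Evaluating at $\zeta=2i$ yields $|c_0|<2/g$ and
$c_1+\int d\mu/(y^2+4)<1/g$. For real $x>1/2$, $\Gamma$ is real and analytic
away from the poles. In view of their spacing, $\mu$ consists of an atom of
mass $c_*\ge0$ at $\zeta_*=(t_*+2)^2$ and a part supported in
$(-\infty,\frac14]\cup[16,\infty)$. Write
\begin{equation}
\Gamma(t+2)=\frac{c_*}{\zeta-\zeta_*}+R(t),\qquad
\zeta=(t+2)^2\in[4,4.54].
\end{equation}
On the support of the second part of $\mu$,
\begin{equation}
(y^2+4)\left|\frac1{\zeta-y}+\frac y{y^2+4}\right|
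=\left|\frac{4+y\zeta}{\zeta-y}\right|<7,\qquad
\frac{y^2+4}{(\zeta-y)^2}<2 .
\end{equation}
Also $\zeta,\zeta_*<7$ and $d\zeta/dt<4.26$. It follows that
\begin{equation}\label{Rbound}
|R(t)|<9/g,\qquad|R'(t)|<9/g\qquad\text{for }0\le t\le\epsilon .
\end{equation}

\emph{Step 4: the two cases.} In case (I), Eqs.~\eqref{sec} and
\eqref{Rbound} give $1/p(\epsilon)>R(\epsilon)>-9/g$. But Eq.~\eqref{small}
gives $1/p(\epsilon)<-33/g$, a contradiction.

In case (II), let $\Phi=1/p-(1+t)^{-1/2}-R$. By Eq.~\eqref{sec}, $\Phi$
equals $c_*/(\zeta-\zeta_*)$ at $\epsilon'$ and at $\epsilon$. Hence
$\Phi(\epsilon')\le0\le\Phi(\epsilon)$. By (c), $tp'\ge\frac32p$, and so
$p'/p>11$ on this interval. At any zero of $\Phi$ we have $1/p>0.94-9/g$,
while Eq.~\eqref{small} gives $1/p>2.7/g$. At such a zero, therefore,
\begin{equation}
\Phi'<-\frac{10}p-\frac1p+\frac12+\frac9g
<-\frac{27}g-\Big(0.94-\frac9g\Big)+\frac12+\frac9g<0 .
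\end{equation}
A function whose derivative is negative at each of its zeros cannot pass from
a nonpositive value to a later nonnegative one. This contradiction shows that
$n'=n$.
\end{proof}

\end{document}
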